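\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tG}{\widetilde{\Gamma}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
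\numberwithin{equation}{section}

\title{On the order and lead term at zero of twisted Ruelle zeta functions of surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Let $M$ be a hyperbolic orbisurface of finite area, and let $R(s;\chi)$ be its Ruelle zeta function twisted by a multiplier system $\chi$. For unitary $\chi$, Jorgenson, Lee and Smajlovi\'c expressed the order of $R(s;\chi)$ at $s=0$, and its lead term up to sign, through an undetermined integer attached to the scattering determinant. We find the range of this integer. The order has an explicit topological lower bound. For every $M$ with cusps, every weight and every positive degree of singularity, the bound and all larger integers are attained. Without a twist, the least order on smooth surfaces of genus $g$ with $\tau\ge1$ cusps is $2g-3+\tau$, and the order is a topological invariant exactly when $\tau=1$ or $(g,\tau)=(0,3)$. For fixed $\tau\geq2$, any given excess over the least order occurs in all large genera. We also determine the sign of the lead term and extend its formula to all twists with non-expanding cusp monodromy. This gives a Fried formula for all such twists which are regular at the cusps and whose weight is not an even integer.
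\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ruelle zeta functions at zero}
The Ruelle zeta function of a negatively curved surface is built from the lengths of closed geodesics, yet its behavior at $s=0$ tends to be topological. Fried \cite{Fr86} found this for compact hyperbolic orbisurfaces with unitary twists, where the value at zero is, in the acyclic case, the Reidemeister torsion (R-torsion) of the unit tangent bundle. Assertions of this kind now go by the name of the Fried conjecture. Without a twist, the order at zero is determined by the Euler characteristic, both for closed negatively curved surfaces \cite{DZ17} and for those with convex boundary \cite{Ha18}.

With cusps, the scattering determinant $\varphi(s;\chi)$ intervenes. Teo \cite{Teo20} treated the trivial twist. Jorgenson, Lee and Smajlovi\'c \cite[Theorem 3.6]{JLS24} treated all unitary multiplier systems $\chi$, and computed the order $\ord_R(0;\chi)$ and the square of the lead term. Their formulas contain an integer $n_0$, the order at zero of the Dirichlet series part of $\varphi$, whose behavior they describe as not fully understood.

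\subsection{The purpose of this article}
Let $M$ have genus $g$, with $\tau$ cusps and $\rho$ elliptic points, and put $n=2g-2+\rho+\tau$. Let $\chi$ have dimension $m$, weight $2k\in[0,2)$, and parabolic and elliptic degrees of singularity $\tau_0$ and $\tilde\tau_0$. Definitions are given in Section \ref{s:prelim}. Set
\begin{equation}\label{e:e}
e(\chi)=\begin{cases}-\tau_0&\text{if }0<k<1,\\ mn-\tilde\tau_0&\text{if }k=0.\end{cases}
\end{equation}

First, we remove the sign ambiguity and the unitarity hypothesis from \cite[Theorem 3.6]{JLS24}. Assuming only that the eigenvalues of $\chi$ at the cusps have modulus one, Theorem \ref{t:lead} gives
\[
R(s;\chi)=(-1)^{\mu}C(\chi)\,s^{e(\chi)}\varphi(1-s;\chi)\,(1+O(s)),
\]
where $C(\chi)$ is explicit and $\mu$ is the order of the Selberg zeta function at $s=1$. When $\tau_0=0$ and $k\ne0$, this is a Fried formula; see Theorem \ref{t:fried}. If $\chi$ is unitary, $\tau\geq1$, and $h_0$ is the dimension of the space of invariant vectors, then $\mu=h_0$ and
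\[
\ord_R(0;\chi)=e(\chi)-h_0+d(\chi)\qquad\text{with an integer } d(\chi)\ge0 .
\]
We call $d(\chi)$ the \emph{excess}.

Second, we show that the excess obeys no other constraint. For every $M$ with cusps, every weight, every value $\tau_0\geq1$ and every $d\ge0$, Theorem \ref{t:range} produces a unitary $\chi$ with excess $d$. For example, the orders at zero of the Ruelle zeta functions of the modular surface, twisted by unitary multiplier systems of weight one with $\tau_0=1$, are exactly $-1,0,1,2,\dots$. All these twists are acyclic. Any finite set of these orders, each with both signs of the lead term, occurs in one connected family with constant R-torsion.

Third, we show that the same phenomenon occurs without any twist. By Theorem \ref{t:untwisted}, the least order on smooth surfaces of type $(g,\tau)$, $\tau\geq1$, is $2g-3+\tau$. The order is constant on moduli space if and only if $\tau=1$ or $(g,\tau)=(0,3)$. For fixed $\tau\ge2$ and $d\ge0$, the order $2g-3+\tau+d$ occurs for all large $g$.

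We do not determine the largest excess in a given genus, nor how far the order can drop below the unitary bound for singular non-unitary twists.

\subsection{Comparison to some recent results}
For compact $M$, Theorems \ref{t:lead} and \ref{t:fried} are due to B\'enard, Frahm and Spilioti \cite{BFS23}; see \cite{HT26} for variable curvature. Fedosova and Pohl \cite{FP20} showed that non-expanding cusp monodromy is the exact condition for convergence of twisted Selberg zeta functions, and continued these functions under a hypothesis on transfer operators. We need a functional equation with its exact constant. We derive it, as an auxiliary step, from the pseudo-Laplacian of Lax--Phillips and Colin de Verdi\`ere \cite{CdV83} and Krein's resolvent formula.

Examples with positive excess can be read off from the scattering determinants of congruence groups, as in \cite[Section 6]{JLS24}, but there a large excess requires a large $\tau_0$. For the trivial twist, the lower bound in \cite{Teo20} is $2g-2$. Over closed $3$-manifolds, the order at zero is known to depend on the metric \cite{CDDP22}, and counterexamples to the Fried conjecture are given in \cite{BL26}. Those results leave constant curvature, whereas all our surfaces are hyperbolic.

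Our constructions borrow Choi's finite-dimensional approximation of representations of free groups \cite{Ch80}, and the comparison of combinatorial and analytic spectral gaps found in \cite{Br86}. The scattering constants used in Section \ref{s:untwisted} were related to height pairings by K\"uhn \cite{Ku05}.

\subsection{Outline of the article}
Section \ref{s:prelim} fixes notation and sets up the scattering matrix. Section \ref{s:ruelle} computes the lead term, and Section \ref{s:torsion} compares it with R-torsion. Sections \ref{s:range} and \ref{s:untwisted} contain our main results, on the range of the order with and without a twist.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic notation}
Let $\Gamma<\PSL(2,\R)$ be cofinite and $M=\Gamma\backslash\HH$, with elliptic points of orders $\nu_1,\dots,\nu_\rho$. The area of $M$ is $2\pi a$, where $a=n-\sum_j1/\nu_j$.

An element $\gamma$ of the universal cover of $\PSL(2,\R)$ is a M\"obius map together with a continuous function $\vartheta_\gamma(z)\equiv\arg(cz+d) \bmod \pi$, where $(c,d)$ is the bottom row of the map. The center is generated by $u=(\mathrm{id},\pi)$. Let $\tG$ be the preimage of $\Gamma$; it is the fundamental group of $X=\Gamma\backslash\PSL(2,\R)$. Hyperbolic elements are lifted along the one-parameter subgroups through them. Let $R_j\in\tG$ be the elliptic generators with $\vartheta=\pi/\nu_j$ at their fixed points, and let $S_j\in\tG$ be the parabolic generators conjugate to $S=(z\mapsto z+1,0)$. The standard presentation of $\tG$ gives
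\begin{equation}\label{e:rel}
R_j^{\nu_j}=u,\qquad \prod_jR_j\prod_jS_j^{-1}\equiv u^n\quad\text{modulo commutators}.
\end{equation}
At the $j$th cusp we use the coordinate $z=x+iy$ in which $S_j=S$. We write $M_T$ for $M$ with the regions $y>T$ removed.

\subsection{Multiplier systems}
Let $0\le k<1$. A \emph{multiplier system} of weight $2k$ is a representation $\chi$ of $\tG$ on a space $V$ of finite dimension $m$, such that $\chi(u)=e^{-2\pi ik}$ and all eigenvalues of the $\chi(S_j)$ have modulus one. The unitary ones are those of \cite{JLS24}, with the weight reduced modulo $2$; this reduction does not affect the zeta functions. The condition on $\chi(u)$ costs no generality. Indeed, zeta functions are multiplicative over composition factors, and on an irreducible factor $u$ acts by a scalar, which has modulus one by \eqref{e:rel} and $a\neq0$.

Write the eigenvalues of $\chi(R_j)$ as $e^{-2\pi i\theta}$ and those of $\chi(S_j)$ as $e^{2\pi i\beta}$, with $\theta,\beta\in[0,1)$. Sums and products over $\theta$ and $\beta$ run over all $m\rho$, respectively $m\tau$, eigenvalues with algebraic multiplicity. We write $\nu$ for the order $\nu_j$ belonging to $\theta$, and $\alpha=\nu\theta-k\in\{0,\dots,\nu-1\}$. Put $\tau_0=\#\{\beta=0\}$ and $\tilde\tau_0=\#\{\theta=0\}$. Taking determinants in \eqref{e:rel} shows that
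\begin{equation}\label{e:D}
D=mnk-\sum\theta-\sum\beta-m(g-1)
\end{equation}
is an integer.

\subsection{The Laplacian and the zeta functions}
The operator $\Delta=-y^2(\partial_x^2+\partial_y^2)+2iky\partial_x$ acts on \emph{automorphic} functions, meaning $f:\HH\to V$ with $f(\gamma z)=e^{2ik\vartheta_\gamma(z)}\chi(\gamma)f(z)$.

At each cusp write $\chi(S_j)=e^{2\pi iB}$, where $B$ has eigenvalues in $[0,1)$. Take a Jordan basis, so that $Be_p-\beta_pe_p\in\{0,e_{p-1}\}$. Choose a smooth equivariant family of Hermitian norms $|\cdot|_z$ on $V$ for which the frame $y^{-p}e^{2\pi iBx}e_p$ is orthonormal when $y\geq2$. If $\chi$ is unitary we use the invariant norm instead, and omit the factors $y^{-p}$. Differentiating the frame shows that
\[
d-ik\,dx/y=\nabla+\omega,
\]
where $\omega$ is a bounded endomorphism-valued $1$-form, and $\nabla$ is a unitary connection which equals $d+i(2\pi\,\mathrm{diag}(\beta_p)-k/y)\,dx$ in this frame. In particular, for some $A_0\ge0$,
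\begin{equation}\label{e:growth}
|v|_z\le e^{A_0\dist(z,w)}|v|_w .
\end{equation}
Thus the eigenvalues of $\chi(P)$ have modulus at most $e^{A_0\ell(P)}$ when $P$ is hyperbolic of length $\ell(P)$. The products over primitive hyperbolic classes
\[
R(s)=\prod_P\det\big(1-\chi(P)e^{-s\ell(P)}\big),\qquad Z(s)=\prod_{l\ge0}R(s+l)
\]
therefore converge for large $\Re s$, and $R(s)=Z(s)/Z(s+1)$. We omit $\chi$ from the notation when it is fixed.

Let $\cH$ be the space of automorphic $f$ with $f,\nabla f\in L^2$. We realize $\Delta$ through the form
\[
q(f,h)=\langle(\nabla+\omega)f,(\nabla-\omega^*)h\rangle-k^2\langle f,h\rangle
\]
on $\cH$. Throughout, $\lambda=s(1-s)$. For large real $s$ the form $q-\lambda$ is coercive, and we put $\cG_s=(\Delta-\lambda)^{-1}$.

\subsection{Scattering determinant}\label{ss:scat}
Let $\cV$ be the direct sum, over the cusps, of the generalized kernels of $B$. It has dimension $\tau_0$ and carries the nilpotent operator $N=2\pi B$. The \emph{constant term} $f_0(y)\in\cV$ of $f$ collects the components of $\int_0^1e^{-2\pi iBx}f\,dx$ in these kernels. On constant terms $\Delta$ acts as $-y^2\partial_y^2+y^2N^2-2kyN$. For generic $s$, the solutions with eigenvalue $\lambda$ are $\Psi_sv+\Psi_{1-s}w$ with $v,w\in\cV$, where $\Psi_s$ is the finite sum
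\[
\Psi_s(y)=y^s\sum_{l\ge0}c_l(yN)^l,\qquad c_{-1}=0,\quad c_0=1,\quad l(2s+l-1)c_l=c_{l-2}-2kc_{l-1}.
\]
Note that $\det\Psi_s(y)=y^{\tau_0s}$.

The subspace $\{f_0(2)=0\}$ of $\cH$ splits as $\cH_{\rm in}\oplus\cH_{\rm out}$. Here $\cH_{\rm in}$ is defined by $f_0(y)=0$ for $y\ge2$, and $\cH_{\rm out}$ consists of pure constant terms supported in $y\geq2$. The splitting is orthogonal in $L^2$ and for $q$. Let $\cG_s^{\rm in}$ and $\cG_s^{\rm out}$ be the resolvents of the restricted forms.

On $\cH_{\rm in}$ each Fourier mode in the region $y\ge2$ has a potential $(2\pi(l+\beta)y-k)^2$ with $l+\beta\ne0$. Neumann bracketing, as in \cite{CdV83}, therefore bounds by $O(E)$ the number of eigenvalues below $E$ of the form $\|\nabla f\|^2$ on $\cH_{\rm in}$. So the $j$th singular value of the inclusion $\cH_{\rm in}\subset L^2$ is $O(j^{-1/2})$. Since $\cG^{\rm in}_s$ factors through this inclusion and its adjoint, it is Hilbert--Schmidt, and it is meromorphic in $\lambda\in\C$.

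For large $s$ and $v\in\cV$, let $f=\Pi v\in\cH$ be determined by $f_0(2)=v$ and $(q-\lambda)(f,h)=0$ for all $h\in\cH_{\rm in}\oplus\cH_{\rm out}$. Define $\Pi'$ in the same way with the arguments of $q$ exchanged. Giving $\cV$ the inner product at height $2$, define $\cN(s)$ by
\[
\langle\cN(s)v,w\rangle=(q-\lambda)(\Pi v,\Pi'w).
\]
It is invertible by coercivity. The operator $\cG_s-\cG_s^{\rm in}\oplus\cG_s^{\rm out}$ takes values in the range of $\Pi$. Testing against $\Pi'w$, and differentiating the definition of $\cN$, we get
\begin{equation}\label{e:krein}
\cG_s=\cG_s^{\rm in}\oplus\cG_s^{\rm out}+\Pi\,\cN^{-1}\Pi'^*,\qquad \frac{d\cN}{d\lambda}=-\Pi'^*\Pi .
\end{equation}
Integration by parts gives $\cN v=f_0'(2^-)-f_0'(2^+)$, that is,
\[
\cN(s)=A(\lambda)-\Psi_{1-s}'(2)\Psi_{1-s}(2)^{-1}.
\]
Here $A(\lambda)v=f_0'(2^-)$ is computed from $\cG_s^{\rm in}$ alone, so it is meromorphic in $\lambda$. This continues $\cN$ to all $s$.

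For generic $s$, consider automorphic solutions of $\Delta f=\lambda f$ which have finite $\cH$-norm in the cusps after removal of the constant term. Their constant terms are exactly those $\Psi_sv+\Psi_{1-s}w$ which satisfy $f_0'(2)=A(\lambda)f_0(2)$. This condition reads $w=\Phi(s)v$, with
\[
\Phi(s)=-\Psi_{1-s}(2)^{-1}\cN(s)^{-1}\cN(1-s)\Psi_s(2).
\]
For unitary $\chi$ the Eisenstein series are such solutions, so $\Phi$ is the usual scattering matrix. In general we put
\begin{equation}\label{e:phi}
\varphi(s)=\det\Phi(s)=\big(-2^{2s-1}\big)^{\tau_0}\,\frac{\det\cN(1-s)}{\det\cN(s)} .
\end{equation}
Thus $\varphi(s)\varphi(1-s)=1$, and $\varphi=1$ if $\tau_0=0$.

\subsection{Orbital integrals}
Write $s_\pm=s\pm k$, let $G$ be the Barnes function, and let $\{\cdot\}$ denote the fractional part. Define the following functions, holomorphic and zero-free for $\Re s>k$ and positive for real $s>k$:
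\begin{align*}
Z_I&=\left(\frac{(2\pi)^s\Gamma(s_+)^{\frac12+k}\Gamma(s_-)^{\frac12-k}}{G(s_++1)G(s_-+1)}\right)^{a},\\
Z^{\rm ell}_{\theta}&=\left(\frac{\nu^{2s}}{\Gamma(s_+)\Gamma(s_-)}\right)^{\frac12(1-\frac1\nu)}\prod_{l=0}^{\nu-1}\Gamma\Big(\frac{s_-+l}{\nu}\Big)^{\{\frac{l+\alpha}\nu\}}\Gamma\Big(\frac{s_++l}{\nu}\Big)^{\{\frac{l-\alpha}\nu\}},\\
Z^{\rm par}_\beta&=(2\sin\pi\beta)^{-s}\left(\frac{\Gamma(s_+)}{\Gamma(s_-)}\right)^{\frac12-\beta}\quad(\beta\neq0),\qquad
Z^{\rm par}_0=\frac{2^{-s}\sqrt{\Gamma(s_+)\Gamma(s_-)}}{\Gamma(s)\Gamma(s+\frac12)}.
\end{align*}
Put $\Xi=Z_I^m\prod_\theta Z_\theta^{\rm ell}\prod_\beta Z_\beta^{\rm par}$. For a fixed large $s'$, let $[F]$ denote the value of $\frac1{2s-1}\frac{d}{ds}\log F=-\frac d{d\lambda}\log F$ at $s$ minus its value at $s'$.

\begin{lemma}\label{l:geom}
For large real $s$, as $T\to\infty$,
\[
\int_{M_T}\tr(\cG_s-\cG_{s'})(z,z)\,\frac{dx\,dy}{y^2}=\big[Z\,\Xi\,T^{\tau_0s}(2s-1)^{\tau_0/2}\big]+o(1).
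\]
\end{lemma}

\begin{proof}
The resolvent of $\Delta$ on $\HH$ has a scalar kernel $g_s(z,w)$ with a logarithmic singularity and decay $O(e^{-s\dist(z,w)})$. By \eqref{e:growth}, the series $\sum_{\gamma\in\Gamma}g_s(z,\gamma w)e^{2ik\vartheta_\gamma(w)}\chi(\gamma)$ is dominated by a multiple of the untwisted Green function of $M$ at $s-A_0$. So it defines a bounded right inverse of $\Delta-\lambda$ on $L^2$. Its range lies in $\cH$ by the usual cutoff argument on the complete space $M$, and hence it is the kernel of $\cG_s$.

After taking traces, each conjugacy class contributes $\tr\chi(\gamma)$ times a scalar integral which depends on $\chi$ only through $k$. The hyperbolic terms converge absolutely. The other terms involve only the unimodular eigenvalues of $\chi(R_j)$ and $\chi(S_j)$. They are therefore the integrals evaluated for the unitary trace formula in \cite[Chapter 2]{Fi87} and \cite[Chapter 9]{He83}; compare \cite[Section 2.6]{JLS24}. The results are as follows. The hyperbolic classes give $[Z]$, the identity gives $[Z_I^m]$, and each $\theta$ gives $[Z^{\rm ell}_\theta]$. Each $\beta\ne0$ gives $[Z^{\rm par}_\beta]$, and each $\beta=0$ gives $[Z_0^{\rm par}T^s(2s-1)^{1/2}]$, all up to $o(1)$.
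\end{proof}

\subsection{A spectral gap}
\begin{lemma}\label{l:gap}
Let $\chi$ be unitary. If $0<k<1$, then $\Delta\ge k(1-k)$. If $k=0$, and $\max_{\sigma\in\Sigma}\|\chi(\sigma)v-v\|\ge\kappa\|v\|$ for all $v$, with $\kappa>0$ and $\Sigma\subset\Gamma$ finite, then $\Delta\ge\lambda_0$ for some $\lambda_0=\lambda_0(\Gamma,\Sigma,\kappa)>0$.
\end{lemma}

\begin{proof}
The first claim holds since $\Delta-k(1-k)=L^*L$ for the Maass lowering operator $L$. For the second, take a ball $\Omega\subset\HH$ containing a fundamental domain $F$ of $M_3$ and all $\sigma F$. Let $v$ be the mean of $f$ over $\Omega$. Poincar\'e's inequality gives $\|f-v\|_{L^2(\Omega)}\ll\|df\|$. Comparing $F$ with $\sigma F$ gives $\|\chi(\sigma)v-v\|\ll\|df\|$, and so $\|f\|_{L^2(M_3)}\ll\|df\|$. In the cusps, apply Hardy's inequality $\int|h|^2y^{-2}dy\le4\int|h'|^2dy$ to $f$ cut off between $y=2$ and $y=3$. No constant depends on $m$.
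\end{proof}

\section{Ruelle zeta function}\label{s:ruelle}

\subsection{The functional equation}
The fractional powers in $\Xi$ make signs hard to follow near $s=0$. We avoid them by computing $\Xi(s+1)/\Xi(s)$ for $s>1$, where every factor is positive.

\begin{lemma}\label{l:Q}
The function $\Xi$ extends meromorphically to $\C$, and $Q(s)=\Xi(s+1)/\Xi(s)$ equals
\[
\Big(\frac{s_+}{s_-}\Big)^{D}\Big(\frac{2\pi}{\Gamma(s_+)\Gamma(s_-+1)}\Big)^{mn}\Big(\frac{s_-}{s(2s+1)}\Big)^{\tau_0}
\prod_\theta\frac{\nu^{2s/\nu}\,\Gamma(\frac s\nu+\theta)\Gamma(\frac s\nu+1-\theta)}{2\pi}\prod_{\beta\ne0}\frac1{2\sin\pi\beta}.
\]
\end{lemma}

\begin{proof}
Let $s>1$. Using $G(s+1)=\Gamma(s)G(s)$ and the Gauss multiplication formula, we find that $s\mapsto s+1$ multiplies $Z_I$, $Z_\theta^{\rm ell}$, $Z_\beta^{\rm par}$ and $Z_0^{\rm par}$ respectively by
\begin{gather*}
\Big(\frac{2\pi\, s_+^{k-1/2}s_-^{-k-1/2}}{\Gamma(s_+)\Gamma(s_-)}\Big)^a,\qquad
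\frac{\nu^{2s/\nu}\,\Gamma(\frac s\nu+\theta)\Gamma(\frac s\nu+1-\theta)}{(2\pi)^{1-1/\nu}\big(\Gamma(s_+)\Gamma(s_-)\sqrt{s_+s_-}\big)^{1/\nu}}\Big(\frac{s_+}{s_-}\Big)^{\frac12-\frac\alpha\nu},\\
\frac1{2\sin\pi\beta}\Big(\frac{s_+}{s_-}\Big)^{\frac12-\beta},\qquad \frac{s_-}{s(2s+1)}\Big(\frac{s_+}{s_-}\Big)^{\frac12}.
\end{gather*}
Multiply these and use $ma+\sum_\theta1/\nu=mn$. Apart from the factor $(s_-/(s(2s+1)))^{\tau_0}$, the exponents of $s_+$ and $s_-$ add up to $D$ and $-D-mn$. This gives the formula. All its exponents are integers, so $Q$ is meromorphic on $\C$, and the recursion continues $\Xi$.
\end{proof}

\begin{proposition}\label{p:fe}
The function $Z$ is meromorphic on $\C$, and $(Z\Xi)(1-s)=\varphi(s)(Z\Xi)(s)$. Consequently
\begin{equation}\label{e:R}
R(s)=\frac{(Z\Xi)(1-s)}{(Z\Xi)(1+s)}\,Q(s)\,\varphi(1-s).
\end{equation}
\end{proposition}

\begin{proof}
We compute the integral in Lemma \ref{l:geom} from \eqref{e:krein}. The operator $\cG^{\rm in}_s-\cG^{\rm in}_{s'}$ is trace class with trace $[\mathcal D]$, where $\mathcal D(\lambda)=\det_2(1-(\lambda-\lambda')\cG_{s'}^{\rm in})$ is entire and $\lambda'=s'(1-s')$. The finite rank terms contribute $[\det\cN]$. The kernel of $\cG_s^{\rm out}$ is triangular in the Jordan basis, with the same diagonal as for $N=0$. Each of its $\tau_0$ diagonal entries has integral
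\[
\int_2^T\frac{(y^s-2^{2s-1}y^{1-s})y^{1-s}}{2s-1}\,\frac{dy}{y^2}=\frac{\log(T/2)}{2s-1}-\frac1{(2s-1)^2}+o(1),
\]
and so contributes $[(T/2)^s(2s-1)^{-1/2}]$. Comparing with Lemma \ref{l:geom} and integrating, we obtain constants $c_1,c_2$ with
\begin{equation}\label{e:det}
Z(s)\Xi(s)=e^{c_1+c_2\lambda}\,\mathcal D(\lambda)\,\frac{\det\cN(s)}{(2^s(2s-1))^{\tau_0}}.
\end{equation}
This continues $Z$, and the functional equation follows from \eqref{e:phi}. Inserting it in $R(s)=Z(s)/Z(s+1)$ gives \eqref{e:R}.
\end{proof}

\subsection{The order and the lead term at $s=0$}

\begin{theorem}\label{t:lead}
Let $\chi$ be any multiplier system, let $\mu=\ord_{s=1}Z$, and let $e(\chi)$ be given by \eqref{e:e}. Then, as $s\to0$,
\[
R(s)=(-1)^\mu\,C(\chi)\,s^{e(\chi)}\,\varphi(1-s)\,(1+O(s)),
\]
where
\[
C(\chi)=\prod_{\theta\neq0}\frac1{2\sin\pi\theta}\prod_{\beta\ne0}\frac1{2\sin\pi\beta}\times
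\begin{cases}(-1)^D(-k)^{\tau_0}(2\sin\pi k)^{mn}&\text{if }0<k<1,\\[1mm]
(2\pi)^{e(\chi)}\prod_{\theta=0}\nu&\text{if }k=0.\end{cases}
\]
\end{theorem}

\begin{proof}
Since $\Xi(1)\ne0,\infty$, the quotient in \eqref{e:R} is $(-1)^\mu+O(s)$. By Lemma \ref{l:Q} and the reflection formula, $Q(s)=C(\chi)s^{e(\chi)}(1+O(s))$.
\end{proof}

\begin{corollary}\label{c:unitary}
Let $\tau\ge1$, let $\chi$ be unitary, and let $h_0=\dim V^{\tG}$. Then $\mu=h_0$ and
\[
\ord_R(0;\chi)=e(\chi)-h_0+d(\chi),\qquad\text{where}\quad d(\chi):=h_0+\ord_{s=1}\varphi\ge0 .
\]
\end{corollary}

\begin{proof}
All quantities are additive in direct sums. For the trivial character it is classical that $Z$ has a simple zero at $s=1$, and that $\Phi$ has a simple pole there with residue of rank one \cite{He83}. Hence $\varphi$ has at most a simple pole. If $h_0=0$, then $\Delta\geq\lambda_0>0$ by Lemma \ref{l:gap}, so $q$ is coercive. Then $\mathcal D(0)\ne0$, the function $A$ is holomorphic at $0$, and $\cN(1)$ is invertible. By \eqref{e:det} and \eqref{e:phi}, $\mu=0$ and $\varphi$ is holomorphic at $1$.
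\end{proof}

\begin{remark}
The integer of \cite{JLS24} is $n_0=\tau_0-d(\chi)$ for $0<k<1$, and $n_0=h_0-\tau_0-d(\chi)$ for $k=0$. The values listed for $\tau_0=1$ in \cite[Section 2.4]{JLS24} presuppose a pole of $\varphi$ at $s=1$, which requires $h_0>0$.

The functional equations in the arXiv versions of \cite{Teo20} and \cite{JLS24} carry an additional sign $\varphi(\frac12)$, which should be omitted. For the modular group one sees this directly at $s=\frac12$, where $Z$ has a simple pole, $\varphi=-1$, and $\Xi$ is regular and nonzero. For that group $\varphi(1-s)\sim-3/(\pi s)$, and Theorem \ref{t:lead} gives $R(s)\sim9/(\pi s)^2$, the value recorded in \cite{Teo20}.
\end{remark}

\section{R-torsion of the unit tangent bundle}\label{s:torsion}

We normalize R-torsion so that a circle with holonomy $\gamma$ has torsion $\det(1-\chi(\gamma))^{-1}$. It is defined modulo $\pm\det\chi(\tG)$; see \cite{Tu01}.

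Let $0<k<1$. The space $X$ retracts onto a compact Seifert manifold, made of $\rho$ solid tori with cores $R_j$ and a product $F\times S^1$ in which $F$ has Euler characteristic $-n$. (If $\rho=\tau=0$, first add a point with $\nu=1$.) Since $1-\chi(u)$ is invertible, these pieces and their boundary tori are acyclic, and the tori have torsion one. By Mayer--Vietoris, $X$ is acyclic and its torsion is represented by
\[
\tor(X;\chi)=\det(1-\chi(u))^n\prod_j\det(1-\chi(R_j))^{-1}.
\]

\begin{theorem}\label{t:fried}
If $0<k<1$ and $\tau_0=0$, then $R(s;\chi)$ is regular and nonzero at $s=0$, and
\[
R(0;\chi)=(-1)^\mu\tor(X;\chi)\prod_{j=1}^\tau\det\big(1-\chi(S_j)^{-1}\big)^{-1}.
\]
The last product is the torsion of one closed horocycle in each cusp. If $\chi$ is unitary, then $\mu=0$.
\end{theorem}

\begin{proof}
Apply $1-e^{-2\pi ix}=ie^{-\pi ix}\cdot2\sin\pi x$ to each eigenvalue on the right. The sines are those in $C(\chi)$. By \eqref{e:D}, the phases multiply to
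\[
i^{m(2g-2)}e^{-\pi i(mnk-\sum\theta-\sum\beta)}=(-1)^D .
\]
Now use Theorem \ref{t:lead} with $\varphi=1$. The last claim was shown in the proof of Corollary \ref{c:unitary}.
\end{proof}

\begin{example}
For the modular group, $X$ is the trefoil complement. Let $\chi$ be the character with $\chi(S)=t$, where $|t|=1$ and $t^6\ne1$. Then $R(0;\chi)=(t^2-t+1)/(t-1)^2$, with the Alexander polynomial in the numerator.
\end{example}

\section{The range of the order for unitary multiplier systems}\label{s:range}

Fix $d\ge0$. Put $I=[-1,1]^{d+1}$ and $JF=(F(1),F'(1),\dots,F^{(d)}(1))$.

\begin{theorem}\label{t:range}
Let $\Gamma$ be any cofinite group with cusps, let $0\le k<1$, and let $r\ge1$. There is a continuous family $(\chi_t)_{t\in I}$ of unitary multiplier systems of weight $2k$, with $\tau_0=r$, $h_0=0$, and all $\theta$ and $\beta$ independent of $t$, such that the vectors $J\varphi(\cdot\,;\chi_t)$ fill a neighborhood of $0$ in $\R^{d+1}$.

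In particular, the excess takes every value in $\Z_{\geq0}$ on the unitary multiplier systems of weight $2k$ with $\tau_0=r$.
\end{theorem}

Along this family $e(\chi_t)$ and $C(\chi_t)$ are constant, and so is $\tor(X;\chi_t)$ when $k\neq0$. By Theorem \ref{t:lead}, each of the orders $e(\chi_t),\dots,e(\chi_t)+d$ nevertheless occurs with every sufficiently small nonzero real lead coefficient. So the hypothesis $\tau_0=0$ in Theorem \ref{t:fried} cannot be dropped for any $\Gamma$ with cusps.

We first solve the problem for a subgroup of infinite covolume, whose scattering function is close to a finite exponential sum. We then approximate by finite-dimensional representations with a uniform spectral gap.

\subsection{Scattering functions as Dirichlet series}
Let $\Lambda$ be a discrete group of isometries of $\HH$, possibly orientation reversing, in which $\infty$ has stabilizer $\langle S\rangle$. Represent $\gamma\in\Lambda$ by a real matrix of determinant $\pm1$, and let $c(\gamma)$ be the absolute value of its lower left entry. We consider series
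\begin{equation}\label{e:B}
\cB(s)=\sum_\gamma b(\gamma)c(\gamma)^{-2s},\qquad|b(\gamma)|\le1,
\end{equation}
over the nontrivial double cosets in $\langle S\rangle\backslash\Lambda/\langle S\rangle$. By Shimizu's lemma, distinct horoballs $\gamma\{y>1\}$ are disjoint. Their diameters are $c(\gamma)^{-2}$, so at most $Y^2$ double cosets have $c(\gamma)\le Y$. Hence
\begin{equation}\label{e:tail}
\sum_{c(\gamma)\ge Y}c(\gamma)^{-2s}\le2Y^{-2}\qquad(s\ge2).
\end{equation}

Such series arise in two ways. Put $L_k(s)=\sqrt\pi\,\Gamma(s)\Gamma(s-\frac12)/(\Gamma(s_+)\Gamma(s_-))$.
\begin{enumerate}[label=(\Alph*)]
\item Let $\Lambda=\Gamma$, and let $\chi$ be unitary with $\tau_0=1$ and $\chi(S)v=v$, $\|v\|=1$. Unfolding the constant term of $\sum_{\langle S\rangle\backslash\Gamma}(\Im\gamma z)^se^{-2ik\vartheta_\gamma(z)}\chi(\gamma)^{-1}v$ gives $\varphi=L_k\cB$ with
\[
b(\gamma)=e^{-\pi ik}\langle\chi(\hat\gamma)^{-1}v,v\rangle,
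\]
where $\hat\gamma$ is the lift with $0<\vartheta<\pi$. The lifts of $\gamma$ and $\gamma^{-1}$ have product $u$, so $b(\gamma^{-1})=\overline{b(\gamma)}$.
\item Let $\Lambda$ be cofinite and contain orientation reversing elements, and let $k=0$. The Eisenstein series $\sum_{\langle S\rangle\backslash\Lambda}\det(\gamma)(\Im\gamma z)^s$ has constant term $y^s+L_0(s)\cB(s)y^{1-s}$, with $b=\det$. In this case we let $\Delta$ act on \emph{odd} functions, those with $f\circ\gamma=\det(\gamma)f$.
\end{enumerate}
In both cases $\cB$ is real on the real axis.

\begin{lemma}\label{l:bounded}
In either case, suppose that $\Delta\ge\lambda_0>0$. Then $\cB$ is holomorphic and bounded on a connected neighborhood $U\subset\{\frac34<\Re s<4\}$ of $[1,3]$. Both $U$ and the bound depend only on $k$ and $\lambda_0$.
\end{lemma}

\begin{proof}
Fix a smooth $\psi(y)$ equal to $0$ for $y\le2$ and to $1$ for $y\geq3$, and put $v=1$ in case (B). The Eisenstein series equals $\psi y^sv-(\Delta-\lambda)^{-1}h_s$, where $h_s=(\Delta-\lambda)(\psi y^sv)$ is supported in $2\le y\le3$. For bounded $s$, the second term has $L^2$ norm $O(1/\dist(\lambda,[\lambda_0,\infty)))$. It accounts for the term $L_k\cB y^{1-s}v$ in the region $y\geq3$. Since $L_k$ has no zeros on $[1,3]$, the claim follows.
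\end{proof}

\subsection{Groups with small isometric circles}

\begin{lemma}\label{l:thin}
Let $\gamma_1,\dots,\gamma_p$ be isometries not fixing $\infty$, with $c(\gamma_l)^{-2}\le\epsilon$, such that the $2p$ points $\gamma_l^{\pm1}\infty$ are $\delta$-separated in $\R/\Z$. If $\epsilon$ is small in terms of $p$ and $\delta$, then $S,\gamma_1,\dots,\gamma_p$ freely generate a discrete group $H$ of infinite covolume. Any series \eqref{e:B} for $H$ converges for $\frac34\le\Re s\le4$, and there
\[
\cB(s)=\sum_l\big(b(\gamma_l)+b(\gamma_l^{-1})\big)c(\gamma_l)^{-2s}+O_{p,\delta}(\epsilon^{2\Re s}).
\]
\end{lemma}

\begin{proof}
The isometric disc of a letter $h=\gamma_l^{\pm1}$ has center $h^{-1}\infty$ and radius $1/c(h)\le\delta/8$, and $h$ maps its exterior into the disc of $h^{-1}$. The discs are disjoint modulo $\Z$. By the ping-pong argument $H$ is free and discrete, and the exterior of the discs in $\HH/\Z$ is a fundamental domain.

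The double cosets are represented by the reduced words $w=h_1S^{l_1}h_2\cdots S^{l_{j-1}}h_j$, and $w\infty$ lies in the disc of $h_1^{-1}$. If $hS^lw$ is reduced, then
\begin{equation}\label{e:cmult}
c(hS^lw)=c(h)c(w)\,|w\infty+l-h^{-1}\infty| .
\end{equation}
The last factor is at least $\frac12|h_1\infty+l-h^{-1}\infty|\geq\delta/2$, so the sum over $h$ and $l$ of its $(-2\Re s)$th powers is $O_{p,\delta}(1)$. Thus the words with $j$ letters contribute at most $(C\epsilon^{\Re s})^j$. Sum over $j\geq2$.
\end{proof}

\subsection{Prescribing Taylor coefficients}

\begin{lemma}\label{l:jets}
Given real $x_0<\dots<x_d$, there is $\epsilon_0>0$ with the following property. Let $\cB_t^j$, for $t\in I$ and $j\ge0$, be uniformly bounded holomorphic functions on a connected neighborhood of $[1,3]$, real on $[1,3]$. Assume:
\begin{enumerate}[label=(\roman*)]
\item $\cB^0_t$ is holomorphic on the disc $|s-1|\le\frac14$, and there $|\cB_t^0(s)/w(s)-\sum_lt_le^{-x_ls}|\le\epsilon_0$, for a fixed zero-free holomorphic function $w$ which is real for real $s$;
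\item for each $s\in[2,3]$, the value $\cB_t^j(s)$ is continuous in $t$, and tends to $\cB_t^0(s)$ uniformly in $t$ as $j\to\infty$.
\end{enumerate}
Then, for all large $j$, the vectors $J\cB_t^j$ fill a neighborhood of $0$ in $\R^{d+1}$.
\end{lemma}

\begin{proof}
By Montel's theorem and the identity theorem, (ii) also holds for $J\cB_t^j$ in place of $\cB^j_t(s)$. The linear map $\mathcal L:t\mapsto J(\sum t_le^{-x_ls})$ is invertible, by Vandermonde's determinant. Put $F_j(t)=\mathcal L^{-1}J(\cB_t^j/w)$. For suitable $\epsilon_0$, Cauchy's estimates give $|F_0(t)-t|_\infty\le\frac14$. Hence $|F_j(t)-t|_\infty\le\frac12$ for large $j$. If $|t'|_\infty\le\frac12$, then $t\mapsto t-F_j(t)+t'$ maps $I$ continuously to itself. Brouwer's theorem gives a fixed point, and there $F_j(t)=t'$. Finally, multiplication by $w$ acts invertibly on Taylor polynomials of degree $d$.
\end{proof}

\subsection{Proof of Theorem \ref{t:range}}

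\subsubsection{Reductions}
It suffices to treat $r=1$, since we may then add $r-1$ copies of one member of the family with $\varphi(1)\ne0$. We may also replace $\Gamma$ by a subgroup of finite index. Indeed, induction preserves automorphic functions, the weight, $\tau_0$ and $h_0$, and it multiplies $\varphi$ by the $(2s-1)$th power of the relative width of the singular cusp. It also preserves constancy of the $\theta$ and $\beta$ in a continuous family.

By residual finiteness there is a torsion-free subgroup in which all cusps are highly ramified, and it has genus at least two. Passing to an unramified cover of its compactification, we may assume $\rho=0$, $g\geq d+1$ and $\tau\ge3$. Then $\Gamma$ is free on a set $\Sigma$ consisting of $S_1=S,S_2,\dots,S_{\tau-1}$ and $2g$ hyperbolic elements. Let $P_0,\dots,P_d$ be among the latter. Let $\chi_k$ be the scalar multiplier system of weight $2k$ which is trivial on the lifts of $\Sigma$.

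\subsubsection{The model}
The $2d+2$ fixed points of the $P_l$ are distinct modulo $\Z$. To see this, suppose that $P_l$ and $S^bP_{l'}S^{-b}$ share a fixed point. By discreteness they have a common nontrivial power. Abelianizing, we find that $l=l'$ and that the exponents agree. Then $S^b$ commutes with a hyperbolic element, so $b=0$.

As $N\to\infty$, the points $P_l^{\pm N}\infty$ tend to these fixed points, and $\log c(P_l^N)^2-N\ell(P_l)$ converges. Fix $L>\max\ell(P_l)$. For small $\epsilon$ we can therefore choose positive powers $\gamma_l$ of $P_l$ with
\[
c(\gamma_l)^{-2}=\epsilon e^{-x_l(\epsilon)},\qquad x_l(\epsilon)\in[2lL,(2l+1)L].
\]
Along a sequence $\epsilon\to0$, the $x_l(\epsilon)$ converge to distinct limits $x_l$. Put $H=\langle S,\gamma_0,\dots,\gamma_d\rangle$.

Choose unitary characters $\xi_t$ of $\Gamma$, continuous in $t\in I$ and trivial on all parabolic elements, such that the function
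\[
b_t(\gamma)=e^{-\pi ik}\,\overline{\chi_k(\hat\gamma)\xi_t(\gamma)}
\]
satisfies $b_t(\gamma_l)=\exp(i\arccos(t_l/2))$. This is possible because the values $\xi_t(P_l)$ are unconstrained. Let $\cB_t^0$ be the series \eqref{e:B} for $H$ with coefficients $b_t$. By Lemma \ref{l:thin},
\[
\epsilon^{-s}\cB_t^0(s)=\sum_lt_le^{-x_l(\epsilon)s}+O(\epsilon^{3/4}).
\]
We fix $\epsilon$ so that Lemma \ref{l:jets}(i) holds with $w=\epsilon^s$.

\subsubsection{Finite-dimensional approximation}
Let $\pi$ be the permutation representation on $\ell^2(\Gamma/H)$, and let $v$ be the basis vector at the coset $H$. Since $H$ is finitely generated of infinite index, its Schreier graph is a finite graph with infinite trees of degree $2|\Sigma|\geq4$ attached. This graph is non-amenable. So for some $\kappa>0$,
\begin{equation}\label{e:nonam}
\max_{\sigma\in\Sigma}\|\pi(\sigma)\phi-\phi\|\ge\kappa\|\phi\|\qquad\text{for all }\phi\in\ell^2(\Gamma/H).
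\end{equation}

For a finite set $F\subset\Gamma/H$ containing $H$, define a unitary representation $\pi_F$ on
\[
\ell^2(F)\oplus\bigoplus_{\sigma\in\Sigma}\ell^2(F)_\sigma
\]
as follows. Let $T$ be the compression of $\pi(\sigma)$ to $\ell^2(F)$. The generator $\sigma$ acts on $\ell^2(F)\oplus\ell^2(F)_\sigma$ by the unitary matrix
\[
\begin{pmatrix}T&(1-TT^*)^{1/2}\\(1-T^*T)^{1/2}&-T^*\end{pmatrix},
\]
and on all other summands by $-1$. Then $\pi_F(S)v=v$, and for each $\gamma$ we have $\pi_F(\gamma)v=\pi(\gamma)v$ once $F$ is large.

We claim that $\xi_t\otimes\pi_F$ satisfies the hypothesis of Lemma \ref{l:gap}, uniformly in $t$ and $F$. Suppose that $\phi=(\phi_*,(\phi_\sigma))$ is moved by at most $1$ by every generator. On each $\ell^2(F)_\sigma$, one of $S_1,S_2$ acts by $-1$, so $\|\phi_\sigma\|\le\frac12$. Hence $\phi_*$ is moved by at most $1+|\Sigma|$. Since $\pi_F(\sigma)$ and $\pi(\sigma)$ are unitary and have the same compression,
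\[
\|\xi_t(\sigma)\pi_F(\sigma)\phi_*-\phi_*\|=\|\xi_t(\sigma)\pi(\sigma)\phi_*-\phi_*\|\ge\big\|\pi(\sigma)|\phi_*|-|\phi_*|\big\| .
\]
Now \eqref{e:nonam} gives $\|\phi_*\|\le(1+|\Sigma|)/\kappa$, which proves the claim.

Next multiply $\pi_F(S_1)$ by $e^{i\epsilon_1}$ on $v^\perp$, and multiply $\pi_F(S_2),\dots,\pi_F(S_{\tau-1})$ by $e^{i\epsilon_2}$. The second operation multiplies the image of $S_\tau$ by $e^{-i(\tau-2)\epsilon_2}$. Choose $\epsilon_1$ and then $\epsilon_2$ small and generic. After tensoring with $\chi_k$, the fixed space of $S_1$ is then $\C v$, and no other $S_j$ has a fixed vector. Let $F$ exhaust $\Gamma/H$ while $\epsilon_1,\epsilon_2\to0$, and call the resulting representations $\pi_j$. The claim persists for them, and $\langle\pi_j(\gamma)v,v\rangle\to\mathbf 1_H(\gamma)$.

The multiplier systems $\chi_t^j=\chi_k\otimes\xi_t\otimes\pi_j$ have $\tau_0=1$, and their cusp monodromy does not depend on $t$. By Lemma \ref{l:gap} they have a uniform spectral gap; in particular $h_0=0$. By Lemma \ref{l:bounded}, the functions $\cB_t^j=\varphi(\cdot\,;\chi_t^j)/L_k$ are uniformly bounded on a fixed $U$. Their coefficients are continuous in $t$ and tend to $b_t\mathbf 1_H$ uniformly in $t$, so \eqref{e:tail} gives Lemma \ref{l:jets}(ii). That lemma shows that $\chi_t=\chi_t^j$ has the required property for large $j$. \qed

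\section{The untwisted Ruelle zeta function}\label{s:untwisted}

In this section $M$ is smooth, $\tau\geq1$, and $\chi$ is the trivial character.

\begin{theorem}\label{t:untwisted}
Consider the finite-area hyperbolic surfaces of genus $g$ with $\tau\ge1$ cusps.
\begin{enumerate}[label=(\roman*)]
\item The least value of $\ord_R(0)$ on these surfaces is $2g-3+\tau$.
\item The order is the same on all of them if and only if $\tau=1$ or $(g,\tau)=(0,3)$.
\item Let $\tau\geq2$ and $d\ge0$. For all sufficiently large $g$, one of them has $\ord_R(0)=2g-3+\tau+d$.
\end{enumerate}
\end{theorem}

By Corollary \ref{c:unitary}, these are statements about the excess $d(M)=1+\ord_{s=1}\varphi$.

\subsection{Scattering constants as energies}
Near $s=1$ we have $\Phi_{ij}(s)=\frac{1}{\mathrm{area}(M)(s-1)}+K_{ij}+O(s-1)$, with $K$ real and symmetric. We regard $K$ as a quadratic form on $\cA=\{v\in\R^\tau:\sum v_j=0\}$. Expanding the determinant shows that
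\begin{equation}\label{e:nondeg}
d(M)=0\quad\Longleftrightarrow\quad K\text{ is nondegenerate on }\cA .
\end{equation}

For $v\in\cA$, call a real closed $1$-form $\eta$ \emph{admissible} if it equals $v_j\,dx$ high in the $j$th cusp, for each $j$. The following is a form of Thomson's principle.

\begin{lemma}\label{l:energy}
We have $K(v)=\inf_\eta\lim_{T\to\infty}\big(\int_{M_T}|\eta|^2-T|v|^2\big)$, the infimum being over admissible $\eta$.
\end{lemma}

\begin{proof}
Let $E_j$ be the Eisenstein series. The value $f$ of $\sum v_jE_j$ at $s=1$ is harmonic, and equals $v_jy+(Kv)_j+O(e^{-2\pi y})$ in the $j$th cusp. By Green's formula, the closed form $\eta_0=f_y\,dx-f_x\,dy$ gives the value $K(v)$. If $\eta$ is admissible, then $\zeta=\eta-\eta_0$ is closed, decays exponentially, and has zero periods around the cusps. By Stokes, $\langle\eta_0,\zeta\rangle=\pm\int df\wedge\zeta=0$, so $\eta$ gives the value $K(v)+\|\zeta\|^2$. Finally, $\eta_0-v_j\,dx$ has an exponentially small primitive in each cusp. Cutting this primitive off makes $\|\zeta\|$ arbitrarily small.
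\end{proof}

Nearby points of Teichm\"uller space are related by almost isometric diffeomorphisms which are isometries on the regions $y\ge2$. So the lemma shows that $K|_\cA$ is continuous on Teichm\"uller space.

\begin{lemma}\label{l:neck}
Cut $M$ along $b\geq1$ disjoint simple closed geodesics of length at most $\delta<1/(\tau b)$. If $v\in\cA$ is nonzero and is constant on the cusps of each piece, then $K(v)>0$.
\end{lemma}

\begin{proof}
The standard collars of the geodesics have conformal modulus at least $1/\delta$. They are disjoint from each other and from the regions $y>1$ \cite[Chapter 4]{Bu92}. Let $\eta$ be admissible, with periods $p_1,\dots,p_b$ along the geodesics. By Cauchy--Schwarz,
\[
\int_{M_T}|\eta|^2\ge\delta^{-1}\sum p_l^2+(T-1)|v|^2 .
\]
Stokes' theorem on each piece gives $|v_j|\le\sum|p_l|$, so $|v|^2\le\tau b\sum p_l^2$. Hence $K(v)\ge((\delta\tau b)^{-1}-1)|v|^2$.
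\end{proof}

\subsection{Proof of Theorem \ref{t:untwisted}(i) and (ii)}
If $\tau=1$, then $\cA=0$ and $d(M)=0$.

Next let $M=\Gamma(p)\backslash\HH$ with $p=2$ or $3$, of type $(0,3)$ or $(0,4)$. Let $\varphi_1$ be the scattering function of the modular group. The scattering matrix of $\Gamma_0(p)$ is $\varphi_1(s)/(p^{2s}-1)$ times the matrix with diagonal entries $p-1$ and off-diagonal entries $p^s-p^{1-s}$ \cite[Chapter 11]{He83}. In $\PSL(2,\R)$ we have $\Gamma_0(p)=\langle\Gamma(p),S\rangle$, so the diagonal and off-diagonal entries for $\Gamma(p)$ are obtained on multiplying by $p^{1-2s}$ and $p^{-s}$. Thus $\Phi$ acts on $\cA$ by the scalar
\[
\varphi_1(s)\,\frac{p^{2-2s}-1}{p^{2s}-1},\qquad\text{whose value at $s=1$ is}\quad-\frac{6\log p}{\pi(p^2-1)} .
\]
So $K$ is negative definite on both surfaces. This settles the type $(0,3)$.

Now let $\tau\ge2$ and $(g,\tau)\neq(0,3)$. Suppose that some geodesics are pinched, and that a component of the limit is one of these two surfaces. Take a vector of sum zero supported on those cusps of the component which come from cusps of $M$. Its admissible forms vanish near the nodes. They can therefore be transplanted to $M$ and extended by zero, with a change in energy that tends to zero. We choose such forms linearly in the vector, and note that different components give disjoint supports. By Lemma \ref{l:energy}, near the limit $K$ is negative definite on the direct sum of these spaces of vectors.

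Pinch a pants decomposition in which exactly $r$ pants contain two cusps. Then $K$ is negative definite on a subspace of dimension $r$. By Lemma \ref{l:neck} it is positive definite on a subspace of dimension $\tau-1-r$. So $K$ is nondegenerate with $r$ negative eigenvalues, and \eqref{e:nondeg} proves (i).

If $g\ge1$, both $r=0$ and $r=1$ are possible. If $g=0$, then $r=2$ is possible, and there is also a surface with at least three negative eigenvalues. For $\tau=4$ take $\Gamma(3)\backslash\HH$. For $\tau\ge5$ degenerate so that three cusps lie on a copy of $\Gamma(3)\backslash\HH$ and two others on a copy of $\Gamma(2)\backslash\HH$. In every case the number of negative eigenvalues is not constant on Teichm\"uller space, which is connected. So $K$ degenerates somewhere, and \eqref{e:nondeg} proves (ii). \qed

\subsection{A Hardy inequality}
Say that a closed region $\Omega\subset\HH/\Z$ has \emph{Hardy constant} $C$ if
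\[
\int_\Omega f^2y^{-2}\,dx\,dy\le C\int_\Omega(f_x^2+f_y^2)\,dx\,dy
\]
for all compactly supported real Lipschitz functions $f$ on $\Omega$. No condition is imposed on the boundary of $\Omega$ inside $\HH/\Z$. The whole of $\HH/\Z$ has Hardy constant $4$.

\begin{lemma}\label{l:hardy}
Let $\Omega$ have Hardy constant $C$. Remove finitely many open half-discs centered on $\R/\Z$, such that the concentric half-discs of twice the radius are disjoint and lie in $\Omega$. The remaining region has Hardy constant $34C+4$.
\end{lemma}

\begin{proof}
Let $E$ be the Dirichlet integral of $f$ on the remaining region. Let $\Omega_1$ be the union of the half-annuli $r\le|z-x_0|\le2r$ around the removed half-discs. Apply the inequality $\int_0^\pi h^2/\sin^2\phi\,d\phi\le4\int_0^\pi h'^2d\phi$ on each semicircle. This gives $\int_{\Omega_1}f^2y^{-2}\le4E$. Put $\psi=|z-x_0|/r-1$ on the half-annuli and $\psi=1$ outside them, so that $\psi_x^2+\psi_y^2\le4y^{-2}$. Then $\psi f$ extends by zero to $\Omega$, with Dirichlet integral at most $2E+32E$. Apply the inequality for $\Omega$ to $\psi f$, and add the integral over $\Omega_1$.
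\end{proof}

\subsection{Proof of Theorem \ref{t:untwisted}(iii)}
We construct surfaces with an orientation reversing involution which exchanges two cusps. The orientation character will play the role of the twist.

\subsubsection{The model}
Let $p_l,p_l',q_l,q_l'$, for $0\le l\le d$, be $4d+4$ equally spaced points of $[0,1)$. For small $\epsilon$, put $\kappa=\epsilon^{1/4}$ and, for $t\in I$,
\[
\gamma_l(z)=p_l'-\frac{\epsilon e^{-l+\kappa t_l}}{z-p_l},\qquad \gamma_l^*(z)=q_l'+\frac{\epsilon e^{-l}}{\bar z-q_l}.
\]
The $\gamma_l$ preserve orientation and the $\gamma_l^*$ reverse it. Let $H_t$ be generated by these maps and $S$, and let $\cB_t^0$ be its series \eqref{e:B} with $b=\det$. By Lemma \ref{l:thin}, for $|s-1|\le\frac14$,
\[
\cB_t^0(s)=2\epsilon^s\sum_le^{-ls}(e^{\kappa t_ls}-1)+O(\epsilon^{2\Re s})=2\kappa s\epsilon^s\Big(\sum_lt_le^{-ls}+O(\epsilon^{1/4})\Big).
\]
Fix $\epsilon$ so small that Lemma \ref{l:jets}(i) holds with $x_l=l$ and $w=2\kappa s\epsilon^s$, and that the doubled isometric discs are disjoint.

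\subsubsection{The surfaces}
The isometric discs leave $4d+4$ free intervals in $\R/\Z$. For large $j$, divide each of them into at least $N=\lfloor j/(4d+4)\rfloor$ equal parts, with $j$ parts in total, the numbers of parts being independent of $t$. For each part, adjoin the conjugate of
\[
h_*(z)=3-\frac1{z+3}
\]
by the increasing affine map from $[-6,6]$ onto that part. The isometric discs of $h_*^{\pm1}$ have centers $\mp3$ and radius $1$. So all isometric discs remain disjoint, and we obtain a discrete free group $H_t^j\supset H_t$ of rank $2d+3+j$. By two applications of Lemma \ref{l:hardy}, its fundamental domain has an absolute Hardy constant.

Let $\mathcal C\subset\HH$ be the convex hull of the limit set of $H_t^j$. Then $W=H_t^j\backslash\mathcal C$ is a non-orientable surface with one cusp, compact geodesic boundary, and area $2\pi(2d+2+j)$. The axis of each new generator projects to a boundary geodesic of the fixed length $\ell(h_*)$, since the translates under $h_*$ of the free side $[-2,2]$ fill the interval between its fixed points.

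If $\tau=2$, put $W'=W$. If $\tau\geq3$, put $\delta=1/(2\tau^2)$ and fix a surface $Y$ as follows. Take a hyperbolic sphere with $\tau$ geodesic boundary components, of lengths $\ell(h_*),1,\delta,\dots,\delta$. To each of the $\tau-2$ components of length $\delta$, attach one half of the pair of pants with one cusp and two cuffs of length $\delta$, cut along the mirror which exchanges the cuffs. Thus the boundary of $Y$ has $\tau-2$ spikes. Let $W'$ be obtained by gluing $Y$ to $W$ along a geodesic of length $\ell(h_*)$, continuously in $t$.

Let $M_t^j$ be the orientation double cover of $W'$, with the two points over each boundary point identified. It is a smooth connected orientable hyperbolic surface with $\tau$ cusps. Computing its area, we see that its genus is $j$ plus a constant depending on $d$ and $\tau$. Its involution exchanges the two cusps over the cusp of $W$, which we number $1$ and $2$, and fixes the others. The lifts of the identity and of the involution to $\HH$ form a cofinite group $\Lambda\supset H_t^j$. For $\gamma\in\Lambda\setminus H_t^j$, the sets $\gamma\mathcal C$ and $\mathcal C$ have disjoint interiors. Let $\cB_t^j$ be the series of $\Lambda$ with $b=\det$.

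The scattering matrix of $M_t^j$ commutes with the exchange of the cusps $1$ and $2$. On the odd vector it acts by $L_0\cB_t^j$, by (B). On the even vectors in $\cA$, the form $K$ is positive definite. This follows from Lemma \ref{l:neck}, applied to the $2(\tau-2)$ geodesics of length $\delta$, and it is vacuous if $\tau=2$. So the determinant of the even part has exactly a simple pole at $s=1$, and
\begin{equation}\label{e:odd}
d(M_t^j)=\ord_{s=1}\cB_t^j .
\end{equation}

\subsubsection{The spectral gap}
Let $f$ be an odd smooth function of compact support on $M_t^j$. Then $|f|$ descends to $W'$ and vanishes on its boundary. If $\tau=2$, extend it by zero to $H_t^j\backslash\HH$. The Hardy inequality gives $\|f\|\ll\|df\|$.

If $\tau\geq3$, we have $\|f\|_{L^2(Y)}\ll\|df\|$ by Poincar\'e's inequality on the fixed surface $Y$; in the spikes one integrates along horocyclic arcs from the boundary. Multiply $|f|$ by a cutoff which equals $1$ on $W$ and is supported in the union of $W$ and a fixed collar in $Y$ of the gluing geodesic. This collar is isometric to a collar in the corresponding funnel of $H_t^j\backslash\HH$. So the Hardy inequality gives $\|f\|_{L^2(W)}\ll\|df\|+\|f\|_{L^2(Y)}\ll\|df\|$.

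In both cases $\Delta\ge\lambda_0$ on odd functions, with $\lambda_0>0$ independent of $t$ and $j$. By Lemma \ref{l:bounded}, the $\cB_t^j$ are uniformly bounded on a fixed $U$.

\subsubsection{Convergence}
We claim that $c(\gamma)^2\ge N$ for all $\gamma\in\Lambda\setminus H_t$.

Suppose first that $\gamma\in H_t^j$. Since the isometric discs are disjoint, \eqref{e:cmult} and $c(\gamma^{-1})=c(\gamma)$ show that $c$ does not decrease when a reduced word is lengthened on either side. The word for $\gamma$ contains a new letter, so $c(\gamma)\ge12N$.

For the remaining $\gamma$, observe that every real point is within $1/N$ of the limit set of $H_t^j$. Indeed, a point which is not a limit point of $H_t$ lies in the image of one of our $j$ parts under some $h\in H_t$. That image contains a limit point of $H^j_t$. It has length at most $1/N$, because $|h'|\le1$ on the free intervals. It follows that $\mathcal C\supset\{y>1/N\}$. If $\gamma\notin H_t^j$, the horoball $\gamma\{y>1\}\subset\gamma\mathcal C$ misses this half-plane, and so its diameter $c(\gamma)^{-2}$ is at most $1/N$. This proves the claim.

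By \eqref{e:tail}, $|\cB_t^j-\cB_t^0|\le2/N$ on $[2,3]$. For fixed $j$, the surfaces $M_t^j$ vary continuously in Teichm\"uller space, so the resolvent formula in the proof of Lemma \ref{l:bounded} shows that $\cB_t^j(s)$ is continuous in $t$ for $s\in[2,3]$. Thus Lemma \ref{l:jets} applies. For every large $j$ it gives a $t$ for which $\cB_t^j$ vanishes to order exactly $d$ at $s=1$. By \eqref{e:odd}, the surface $M_t^j$ has excess $d$. \qed

\end{document}
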